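\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Dom}{\operatorname{Dom}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\en}[1]{|\!|\!|#1|\!|\!|}

\title[The MGT equation in heterogeneous media]{Sharp decay rates for the Cauchy problem of the Moore--Gibson--Thompson equation with measurable coefficients and degenerate damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Moore--Gibson--Thompson equation in $\R^N$ with coefficients that are only bounded and measurable, and with a damping that may vanish in part of the space. Under a control condition, which always holds in the strictly dissipative case, we prove that the energy norm decays like $t^{-N/4}$ and that the $L^2$ norm of the solution is bounded by a multiple of $t^{1/2}$, $(\log t)^{1/2}$ and $t^{1/2-N/4}$ for $N=1$, $N=2$ and $N\geq3$. For constant coefficients these rates are due to Pellicer and Said-Houari and to Chen and Ikehata. We assume no smallness, periodicity or convergence at infinity of the coefficients. We also show that the rates are attained in each such medium by every solution of nonzero mass (in a time average, for the $L^2$ norm). For the acoustic model with a uniformly continuous viscosity, the energy estimate holds if and only if the geometric control condition does.
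\end{abstract}

\maketitle

\section{Introduction, the heterogeneous model and well-posedness}

Sound waves in a thermally relaxing fluid and small deformations of a standard linear solid obey the same law, the Moore--Gibson--Thompson (MGT) equation
\begin{equation}\label{hom}
\tau u_{ttt}+u_{tt}-\Delta u-\beta\Delta u_t=0,
\end{equation}
which is dissipative when $0<\tau<\beta$. The media met in applications, such as living tissue or composite materials, are not homogeneous. Their parameters jump across interfaces, and some of their components may not absorb at all. This leads to the problem
\begin{equation}\label{eq}
\begin{cases}
\tau(x)u_{ttt}+\alpha(x)u_{tt}-\dv\big(A(x)\nabla u+B(x)\nabla u_t\big)=0,& x\in\R^N,\ t>0,\\
(u,u_t,u_{tt})|_{t=0}=U_0=(u_0,u_1,u_2).
\end{cases}
\end{equation}
Throughout, $\tau,\alpha$ are measurable functions lying between two positive constants, and $A,B$ are measurable, real symmetric, bounded and uniformly positive definite matrices. We assume that there is a constant $\kappa>0$ such that
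\begin{equation}\label{diss}
m:=\alpha-\tau/\kappa\geq0,\qquad D:=B-\kappa A\geq0 .
\end{equation}
For \eqref{hom} this says that $\tau\leq\kappa\leq\beta$.

Two models explain \eqref{diss}. In a standard linear solid with density $\varrho(x)$ and relaxation time $\kappa$, the stress $\Sigma$ satisfies $\varrho u_{tt}=\dv\Sigma$ and $\Sigma+\kappa\Sigma_t=A\nabla u+B\nabla u_t$. Eliminating $\Sigma$ gives \eqref{eq} with $m=0$, and $D$ vanishes where the material is purely elastic. In the acoustic model with variable viscosity \cite{KL}, only $\alpha$ depends on $x$, while $A=I$ and $B=\beta I$. There one takes $\kappa=\beta$, so that $D=0$ and the damping is $m$.

In bounded domains, exponential stability was proved by Kaltenbacher, Lasiecka and Marchand \cite{KLM}, and for variable viscosity in \cite{KL}. Nicaise and Bounadja \cite{NB} weakened the conditions on the damping, again in bounded domains, by comparing the resolvent with that of a wave equation with friction. The study of \eqref{hom} in $\R^N$ began with Pellicer and Said-Houari \cite{PS}. For integrable data they obtained the rate $(1+t)^{-N/4}$ for the energy norm. For $\|u(t)\|_{L^2}$ they obtained $(1+t)^{1-N/4}$ if $N\leq2$ and $(1+t)^{1/2-N/4}$ if $N\geq3$. Chen and Ikehata \cite{CI} replaced the last two rates by
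\begin{equation}\label{dN}
d_N(t)=\begin{cases}(1+t)^{1/2},&N=1,\\ (\log(2+t))^{1/2},&N=2,\\ (1+t)^{1/2-N/4},&N\geq3,\end{cases}
\end{equation}
and showed that $d_N$ is optimal. Refined profiles are given in \cite{CT} and $L^p$--$L^q$ estimates in \cite{CMQ}; see also the survey \cite{K}. These results in $\R^N$ rest on the Fourier transform and require constant coefficients. The spectral theorem can replace the Fourier transform when the equation contains a single self-adjoint operator, as in \cite{ITY} for strongly damped waves. The four operators in \eqref{eq}, however, do not commute, and we know of no earlier decay rates for this problem.

The rates for \eqref{hom} being optimal, what can be improved in the theorems of \cite{PS,CI} is the hypothesis. We prove that the optimal rates hold in every medium whose damping controls the waves. To state this condition, let $\|\cdot\|$ be the norm of $L^2(\R^N)$ and, for $s>0$, let
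\[
\|\phi\|_{(s)}=\big(\|\nabla\phi\|^2+s^2\|\phi\|^2\big)^{1/2},
\]
with dual norm $\|\cdot\|_{(s)}^*$ on $H^{-1}$. Thus $\|sg+\dv g'\|^*_{(s)}\leq\|g\|+\|g'\|$. We assume that, for all $s>0$ and $\phi\in H^1$,
\begin{equation}\tag{H}\label{H}
\|\phi\|_{(s)}\leq C\Big((1+s)\|\dv(B\nabla\phi)+s^2\tau\phi\|_{(s)}^*+s\|m^{1/2}\phi\|+\|D^{1/2}\nabla\phi\|\Big).
\end{equation}
This is a stationary observability inequality of the kind used in \cite{BZ}. By Lemma \ref{suff}, \emph{it holds for arbitrary measurable coefficients as soon as $m$ or $D$ is uniformly positive}. For instance, if $A=a(x)I$ and $B=b(x)I$, both \eqref{diss} and \eqref{H} follow from
\[
\operatorname{ess\,sup}\,(\tau/\alpha)<\operatorname{ess\,inf}\,(b/a),
\]
which for \eqref{hom} is the condition $\tau<\beta$ of \cite{PS}.

Functions may be complex valued. The constants $C,c>0$, and those implied by $\lesssim$, may depend on $N$, on the coefficients and on fixed parameters such as orders of derivatives. They never depend on the data or on the variables $t,s,\sigma,\lambda,\zeta$.

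\medskip

We first check well-posedness, which does not need \eqref{H}. For $U=(u,v,w)$ in $X=H^1\times H^1\times L^2$ we write $\pi_1U=u$, $\pi_2U=v$, and define the energy norm and a weighted version of the norm of $X$ by
\[
\en{U}^2=\|\nabla u\|^2+\|v\|_{H^1}^2+\|w\|^2,\qquad \en{U}_\sigma=\en{U}+\sigma\|u\|\quad(0<\sigma\leq1).
\]
Problem \eqref{eq} reads $U_t=GU$, where
\begin{gather*}
GU=\big(v,\ w,\ \tau^{-1}(\dv(A\nabla u+B\nabla v)-\alpha w)\big),\\
\Dom G=\{U\in X:\ w\in H^1,\ \dv(A\nabla u+B\nabla v)\in L^2\}.
\end{gather*}
In the spirit of \cite{KLM,PS}, put $z=u+\kappa v$, $y=v+\kappa w$ and $E(U)=\int e\,dx$, with
\[
e=\frac{\tau}{\kappa}|y|^2+A\nabla z\cdot\nabla\bar z+m|v|^2+\kappa D\nabla v\cdot\nabla\bar v .
\]
The equation becomes $(\tau/\kappa)y_t+mw=\dv(A\nabla z+D\nabla v)$. Multiplying by $\bar y$, we find for the Hermitian form of $E$ and all $U\in\Dom G$ that
\begin{equation}\label{energy}
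\Re E(GU,U)=-\mathcal D(U),\qquad \mathcal D(U)=\kappa\|m^{1/2}w\|^2+\|D^{1/2}\nabla v\|^2 .
\end{equation}
So $G-C$ is dissipative for the equivalent norm $(E(U)+\|u\|_{H^1}^2+\|v\|^2)^{1/2}$ of $X$. Set
\[
p=\alpha u_1+\tau u_2,\qquad P(\lambda)=\lambda^2(\alpha+\lambda\tau)-\dv((A+\lambda B)\nabla).
\]
The equation $(\lambda-G)\tilde U=U_0$ is equivalent to
\begin{equation}\label{res}
\begin{gathered}
\tilde U=(\tilde u,\ \lambda\tilde u-u_0,\ \lambda^2\tilde u-\lambda u_0-u_1),\\
P(\lambda)\tilde u=p+\lambda\tau u_1+\lambda(\alpha+\lambda\tau)u_0-\dv(B\nabla u_0).
\end{gathered}
\end{equation}
For $\lambda>0$ it is solved by the Lax--Milgram lemma. By the Lumer--Phillips theorem, $G$ generates a strongly continuous semigroup $S(t)$ on $X$, and $U(t)=(u,u_t,u_{tt})(t)=S(t)U_0$ is the solution of \eqref{eq}.

Since $E$ does not increase, $\|\nabla z(t)\|+\|y(t)\|\lesssim\en{U_0}$. Solving $\kappa\nabla u_t+\nabla u=\nabla z$ and $\kappa v_t+v=y$ gives the same bound for $\nabla u$ and $v$, and then for $\nabla v$ and $w$. Integrating also $u_t=v$, we get
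\begin{equation}\label{bdd}
\en{S(t)U}\lesssim\en{U},\qquad \en{S(t)U}_\sigma\lesssim(1+\sigma t)\en{U}_\sigma .
\end{equation}
Hence $R(\lambda)=(\lambda-G)^{-1}$ exists for $\Re\lambda>0$, and $\en{R(\lambda)U}\lesssim\en{U}/\Re\lambda$. We write
\[
J_\sigma=\sigma R(\sigma),\qquad K=1-J_1=-GJ_1 .
\]
By \eqref{bdd}, $J_\sigma$ and $J_1$ are bounded for $\en{\cdot}$ and for $\en{\cdot}_\sigma$, uniformly in $\sigma\in(0,1]$.

\medskip

To describe the data, fix any constant $\beta\geq0$. Let $q=2$ if $N\leq2$ and $q=N/(N-1)$ if $N\geq3$. Put $F=(B-\beta A)\nabla u_0$ and
\begin{equation}\label{I0}
I_0=\|U_0\|_X+\|p\|_{L^1}+\|u_0\|_{L^q}+\|u_1\|_{L^q}+\sum_Q\|F\|_{L^2(Q)},\qquad M=\int_{\R^N}p\,dx,
\end{equation}
where $Q$ runs over the unit cubes of the integer lattice. We call $M$ the mass. If $B=\beta A$, as in \eqref{hom} and in the acoustic model, or if $u_0=0$, then $F=0$ and $I_0$ is finite for all $U_0\in X$ with components in $L^1$. In general the sum over $Q$ is finite if, for example, $(1+|x|)^r\nabla u_0\in L^2$ for some $r>N/2$.

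Our first main result (Theorem \ref{main}) is that, under \eqref{H},
\[
\en{U(t)}\leq C(1+t)^{-N/4}I_0,\qquad \|u(t)\|\leq Cd_N(t)I_0 .
\]
The second one (Theorem \ref{opt}) is that, if $M\neq0$ and $T$ is large,
\[
\en{U(T)}\asymp|M|T^{-N/4},\qquad \Big(\frac1T\int_T^{2T}\|u(t)\|^2dt\Big)^{1/2}\asymp|M|d_N(T),
\]
with constants independent of the data. We also obtain faster rates when $M=0$ (Theorem \ref{weighted}), and we find all the uniformly continuous viscosities for which the acoustic model satisfies the energy estimate (Theorem \ref{gcc}).

The main difficulty is to exploit the integrability of the data. Heat kernel bounds are a known tool for this purpose in damped wave equations \cite{ITY,RTY}. Here the powers of the resolvent contain the factors $P(\sigma)^{-1}\dv(B\nabla)$, which do not smooth. We deal with them by treating the parameter in $A+\lambda B$ as an independent variable and interpolating between derivatives in that variable.

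The paper is arranged as follows. Section \ref{sec2} contains the $L^2$ theory, which comes from an energy estimate on the imaginary axis. In Section \ref{sec3} we estimate the powers of the resolvent near the origin. The main theorems are stated and proved in Section \ref{sec4}.

\section{Energy method on the imaginary axis}\label{sec2}

The operator $1-J_\sigma$ suppresses the time frequencies below $\sigma$. The next proposition takes the place of the pointwise estimate in the Fourier space of \cite{PS}.

\begin{proposition}\label{L2}
Assume \eqref{H}. For every integer $n\geq1$ and all $U\in X$, $0<\sigma\leq1$, $t\geq0$,
\begin{equation}\label{L2est}
\en{S(t)(1-J_\sigma)^{2n}U}+\en{S(t)(1-J_\sigma)^{2n+1}U}_\sigma\lesssim(1+\sigma^2t)^{-n}\en{U}.
\end{equation}
\end{proposition}

Its proof relies on the following lemma.

\begin{lemma}\label{axis}
Assume \eqref{H}. Then $\en{R(\lambda)\Phi}\lesssim(1+|\lambda|^{-2})\en{\Phi}$ for all $\Phi\in X$ and $\Re\lambda>0$.
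\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{apriori}
\en{U}\lesssim(1+s^{-2})\en{(is-G)U},\qquad U\in\Dom G,\quad s\in\R\setminus\{0\}.
\end{equation}
By conjugation we may take $s>0$. Let $\lambda=is$, $\Phi=(f_0,f_1,f_2)=(\lambda-G)U$, $g_0=f_0+\kappa f_1$ and $g_1=f_1+\kappa f_2$. By \eqref{energy},
\begin{equation}\label{Dbound}
\mathcal D(U)=\Re E(\Phi,U)\lesssim\en{\Phi}\,\en{U}.
\end{equation}
Put $\Gamma=\en{\Phi}+\mathcal D(U)^{1/2}$. We have $\lambda u=v+f_0$, $\lambda v=w+f_1$ and $\lambda z=y+g_0$. Since $\kappa(A\nabla u+B\nabla v)=B\nabla z-D\nabla u$, the third equation gives
\[
\tau\lambda y+\kappa mw-\dv(B\nabla z-D\nabla u)=\tau g_1 .
\]
After multiplication by $\lambda$ this becomes
\[
-s^2\tau y-\dv(B\nabla y)=\lambda(\tau g_1-\kappa mw)+\dv\big(B\nabla g_0-D\nabla(v+f_0)\big).
\]
The norm $\|\cdot\|_{(s)}^*$ of the right-hand side is at most $C\Gamma$. Moreover, the identities
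\[
y=(1+\kappa\lambda)v-\kappa f_1,\qquad \lambda y=(1+\kappa\lambda)w+f_1
\]
give $\|D^{1/2}\nabla y\|+s\|m^{1/2}y\|\lesssim(1+s)\Gamma$. Applying \eqref{H} to $y$, we get $\|y\|_{(s)}\lesssim(1+s)\Gamma$, and so
\[
\|y\|+\|\nabla z\|\lesssim(1+s^{-1})\Gamma .
\]
Next, $(1+\kappa\lambda)u=z+\kappa f_0$ and $(1+\kappa\lambda)v=y+\kappa f_1$, with $|1+\kappa\lambda|\geq1$. Thus $\|\nabla u\|$ and $\|v\|$ obey the same bound, and so do $\kappa\|\nabla v\|=\|\nabla(z-u)\|$ and $\kappa\|w\|=\|y-v\|$. Hence $\en{U}\lesssim(1+s^{-1})\Gamma$. Now \eqref{Dbound} and Young's inequality give \eqref{apriori}.

Finally, let $\lambda=a+is$ with $a>0$, let $\Phi\in X$ and $U=R(\lambda)\Phi$. We know that $a\en{U}\lesssim\en{\Phi}$, which suffices if $a\geq|s|$. If $a<|s|$, we use \eqref{apriori} and $\en{(is-G)U}\leq\en{\Phi}+a\en{U}\lesssim\en{\Phi}$.
\end{proof}

The passage from Lemma \ref{axis} to \eqref{K2} below is an instance of the results of Batty, Chill and Tomilov \cite{BCT}. We include the short argument, whose idea goes back to Borichev and Tomilov \cite{BT}.

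\begin{proof}[Proof of Proposition \ref{L2}]
For $|\lambda|\leq1/2$ we apply the identity
\[
R(\lambda)K=\frac{\lambda R(\lambda)-R(1)}{\lambda-1}
\]
twice. Together with Lemma \ref{axis}, it shows that $R(\lambda)K^2$ is bounded for $\en{\cdot}$, uniformly in $\Re\lambda>0$. The Laplace transform of $tS(t)K^2U$ is $R(\lambda)K^2R(\lambda)U$. Plancherel's theorem on the line $\Re\lambda=1/T$ therefore gives
\[
\int_0^\infty e^{-2t/T}t^2\en{S(t)K^2U}^2dt\lesssim\int_0^\infty e^{-2t/T}\en{S(t)U}^2dt\lesssim T\en{U}^2 .
\]
By \eqref{bdd}, the left-hand side is at least $cT^3\en{S(T)K^2U}^2$. Thus
\begin{equation}\label{K2}
\en{S(t)K^2U}\lesssim(1+t)^{-1}\en{U}.
\end{equation}
Since $1-J_\sigma=K(1+(1-\sigma)R(\sigma))$, it follows from \eqref{K2} and \eqref{bdd} that
\[
\en{S(t)(1-J_\sigma)^2U}\lesssim\min\{1,\sigma^{-2}t^{-1}\}\en{U}.
\]
Using this $n$ times, with $t/n$ in place of $t$, bounds the first term of \eqref{L2est}. For the second one, note that $\sigma(1-J_\sigma)=-GJ_\sigma$ and $\pi_1G=\pi_2$, whence $\en{(1-J_\sigma)Z}_\sigma\lesssim\en{Z}$ for all $Z\in X$.
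\end{proof}

We end this section with two sufficient conditions for \eqref{H}. The comparison with frictional damping in the second one is in the spirit of \cite{NB}.

\begin{lemma}\label{suff}
Condition \eqref{H} holds in each of the following cases.
\begin{enumerate}
\item[(a)] For some $c>0$, either $m\geq c$ a.e.\ or $D\geq cI$ a.e.
\item[(b)] The equation $\tau\phi_{tt}+m\phi_t-\dv(B\nabla\phi)+\tau\phi=0$ is exponentially stable in $H^1\times L^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f=\dv(B\nabla\phi)+s^2\tau\phi$. Testing with $\phi$ gives
\[
\big|\,\|B^{1/2}\nabla\phi\|^2-s^2\|\tau^{1/2}\phi\|^2\big|\leq\|f\|_{(s)}^*\|\phi\|_{(s)} .
\]
Consequently
\begin{equation}\label{equip}
\|\phi\|_{(s)}\lesssim\|f\|_{(s)}^*+\min\{\|\nabla\phi\|,s\|\phi\|\},
\end{equation}
which proves (a).

For (b), let $L=-\tau^{-1}\dv(B\nabla)$, a nonnegative self-adjoint operator in $L^2(\tau dx)$. The generator of an exponentially stable semigroup has a uniformly bounded resolvent on $i\R$. Using this at the point $i\nu$, $\nu=(1+s^2)^{1/2}$, for the vector $(\phi,i\nu\phi)$, we get
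\begin{equation}\label{KG}
\|\phi\|_{(\nu)}\lesssim\|(L-s^2)\phi\|+\nu\|m^{1/2}\phi\|,\qquad\phi\in\Dom L,\quad s\geq0 .
\end{equation}
Let $\phi\in H^1$. The function $\phi_0=\mathbf 1_{[0,1]}(L)\phi$ satisfies $\|L\phi_0\|+\|\phi-\phi_0\|\lesssim\|\nabla\phi\|$. So \eqref{KG} with $s=0$, applied to $\phi_0$, gives $\|\phi\|\lesssim\|\nabla\phi\|+\|m^{1/2}\phi\|$. Inserting this in \eqref{equip} and absorbing $s\|\nabla\phi\|$, we obtain \eqref{H} for $s\leq s_0$, with $s_0>0$ small.

For $s\geq s_0$, let $\phi_1=\mathbf 1_{[0,4s^2]}(L)\phi$. The norms $\|\phi\|_{(s)}$ and $\|f\|_{(s)}^*$ are comparable to $\|(L+s^2)^{1/2}\phi\|$ and $\|(L-s^2)(L+s^2)^{-1/2}\phi\|$. Hence
\[
\|\phi-\phi_1\|_{(s)}\lesssim\|f\|_{(s)}^*,\qquad\|(L-s^2)\phi_1\|\lesssim s\|f\|_{(s)}^* .
\]
As $s\leq\nu\lesssim s$, \eqref{H} follows from \eqref{KG} applied to $\phi_1$.
\end{proof}

\section{Resolvent expansion at low frequencies}\label{sec3}

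In this section we measure the part of the data that lies at time frequencies below $\sigma$. Condition \eqref{H} is not used.

For $\zeta\in[0,2]$, let $\alpha_\zeta=\alpha+\zeta\tau$, $A_\zeta=A+\zeta B$ and $H_\zeta=-\alpha_\zeta^{-1}\dv(A_\zeta\nabla)$. This operator is nonnegative and self-adjoint in $L^2(\alpha_\zeta dx)$, with form domain $H^1$. We need two classical facts, whose constants depend only on $N$ and the ellipticity bounds. The first is Nash's estimate \cite[Section 2.4]{Da},
\begin{equation}\label{nash}
\|e^{-tH_\zeta}h\|_{L^\infty}\lesssim t^{-N/4}\|h\|,\qquad t>0 .
\end{equation}
The second is the De Giorgi--Nash theorem \cite[Theorem 8.24]{GT}, rescaled to balls of radius comparable to $1/\sigma$: there is $\theta\in(0,1]$ such that, for $\phi\in\Dom H_\zeta$ and $\sigma>0$,
\begin{equation}\label{dgn}
|\phi(x)-\phi(x')|\lesssim(\sigma|x-x'|)^\theta\big(\|\phi\|_{L^\infty}+\sigma^{-2}\|H_\zeta\phi\|_{L^\infty}\big).
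\end{equation}
We take $\theta=1$ in two cases. If $A$ and $B$ are constant, this is the interior gradient estimate for Poisson's equation. If $N=1$ and $\phi$ is real, the continuous function $A_\zeta\phi'$ is at most $C\sigma\|\phi\|_{L^\infty}$ in modulus at some point of each interval of length $1/\sigma$, and its derivative is $-\alpha_\zeta H_\zeta\phi$; this gives \eqref{dgn} with $\theta=1$.

Besides \eqref{I0} we use the norm
\[
I_1=I_0+\|(1+|x|)p\|_{L^1}+\|u_0\|_{L^1}+\|u_1\|_{L^1}.
\]

\begin{proposition}\label{low}
Let $I_0<\infty$ and $k_0=3N+4$. There is a nondecreasing function $\mu$ on $(0,1]$, depending on $U_0$, such that
\begin{equation}\label{lowest}
\en{J_\sigma^{k_0}U_0}_\sigma\lesssim\sigma^{N/2}\mu(\sigma),\qquad \mu(1)\lesssim I_0,\qquad\mu(0+)\leq|M| .
\end{equation}
If $M=0$ and $I_1<\infty$, then $\mu(\sigma)\lesssim\sigma^\theta I_1$.
\end{proposition}

We prove this through two lemmas. Let $\mathcal T_\sigma$ be the set of continuous $\phi\in H^1$ with
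\[
\|\phi\|\leq\sigma^{-N/2},\quad\|\phi\|_{L^\infty}\leq1,\quad|\phi(x)-\phi(x')|\leq(\sigma|x-x'|)^\theta,\quad\sup_Q\|\nabla\phi\|_{L^2(Q)}\leq\sigma^\theta,
\]
and let $[f]_\sigma=\sup_{\phi\in\mathcal T_\sigma}|\langle f,\phi\rangle|$ for $f\in H^{-1}$. We separate the two roles of $\lambda$ in $P(\lambda)$ by setting
\[
W(\lambda,\zeta)=\big(\lambda^2\alpha_\zeta-\dv(A_\zeta\nabla)\big)^{-1}:H^{-1}\to H^1,\qquad\lambda>0,\quad\zeta\in[0,2],
\]
so that $P(\lambda)^{-1}=W(\lambda,\lambda)$.

\begin{lemma}\label{W}
Let $0<\sigma\leq1$, $\zeta\in[0,2]$ and $f\in H^{-1}$. For integers $a,b\geq0$,
\begin{align}
\|\partial_\lambda^a\partial_\zeta^bW(\sigma,\zeta)f\|_{(\sigma)}&\lesssim\sigma^{-a}\|f\|_{(\sigma)}^*\leq\sigma^{-a-1}\|f\|_{H^{-1}},\label{crude}\\
\|\partial_\lambda^aW(\sigma,\zeta)f\|_{(\sigma)}&\lesssim\sigma^{N/2-a-1}[f]_\sigma\qquad\text{if }a\geq N+1.\label{fine}
\end{align}
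\end{lemma}

\begin{proof}
Equip $H^1$ and $H^{-1}$ with the norms $\|\cdot\|_{(\sigma)}$ and $\|\cdot\|_{(\sigma)}^*$. By coercivity, $W(\sigma,\zeta)$ is uniformly bounded. Its inverse is a polynomial in $(\lambda,\zeta)$, whose derivative $\partial_\lambda^a\partial_\zeta^b$ has norm $O(\sigma^{-a})$ at $\lambda=\sigma$. The rule for differentiating an inverse gives \eqref{crude}.

For \eqref{fine}, write $H=H_\zeta$, let $(\cdot,\cdot)_\zeta$ be the scalar product of $L^2(\alpha_\zeta dx)$, and let $r_a(\eta)=\partial_\lambda^a(\lambda^2+\eta)^{-1}|_{\lambda=\sigma}$. By homogeneity, $|r_a(\eta)|\lesssim(\sigma^2+\eta)^{-1-a/2}$ for $\eta\geq0$. We have $(W(\lambda,\zeta)f,g)_\zeta=\langle f,(\lambda^2+H)^{-1}g\rangle$ for $g\in L^2$. Thus, for $h\in H^1$ with $\|h\|\leq1$,
\[
\big((\sigma^2+H)^{1/2}\partial_\lambda^aW(\sigma,\zeta)f,\,h\big)_\zeta=\sigma^{N/2-a-1}\langle f,\phi\rangle,
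\]
where $\phi=\sigma^{a+1-N/2}r_a(H)(\sigma^2+H)^{1/2}h$. The norm $\|\cdot\|_{(\sigma)}$ is comparable to $\|(\sigma^2+H)^{1/2}\cdot\|$, so it suffices to show that $c\phi\in\mathcal T_\sigma$ for some constant $c>0$.

Since $a\geq N+1$, both $\phi$ and $\sigma^{-2}H\phi$ have the form $\sigma^{-N/2}(1+\sigma^{-2}H)^{-N/2}h'$ with $\|h'\|\lesssim1$. In particular $\|\phi\|\lesssim\sigma^{-N/2}$. The formula
\[
(1+\sigma^{-2}H)^{-N/2}=c_N\int_0^\infty t^{N/2-1}e^{-t}e^{-tH/\sigma^2}dt
\]
and \eqref{nash} give $\|\phi\|_{L^\infty}+\sigma^{-2}\|H\phi\|_{L^\infty}\lesssim1$. The H\"older bound now follows from \eqref{dgn}. Finally, if $x_Q$ is the centre of $Q$, Caccioppoli's inequality on the doubled cube gives
\[
\|\nabla\phi\|_{L^2(Q)}\lesssim\|\phi-\phi(x_Q)\|_{L^2(2Q)}+\|H\phi\|_{L^2(2Q)}\lesssim\sigma^\theta+\sigma^2\lesssim\sigma^\theta .\qedhere
\]
\end{proof}

\begin{lemma}\label{Pk}
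Let $0<\sigma\leq1$ and $f\in H^{-1}$. The derivatives of $\lambda\mapsto P(\lambda)^{-1}$ satisfy
\begin{align}
\|(P^{-1})^{(k)}(\sigma)f\|_{(\sigma)}&\lesssim\sigma^{-k-1}\|f\|_{H^{-1}},&&k\geq0,\label{Pcrude}\\
\|(P^{-1})^{(k)}(\sigma)f\|_{(\sigma)}&\lesssim\sigma^{N/2-k-1}\big([f]_\sigma+\sigma\|f\|_{H^{-1}}\big),&&k\geq2N+1.\label{Pfine}
\end{align}
\end{lemma}

\begin{proof}
The derivative in question is a linear combination of the terms $\partial_\lambda^a\partial_\zeta^bW(\sigma,\sigma)f$ with $a+b=k$. So \eqref{crude} gives \eqref{Pcrude}. It also bounds the terms with $b\geq N+1$ by $C\sigma^{N-k}\|f\|_{H^{-1}}$, which is enough for \eqref{Pfine}.

Let $b\leq N$ and $k\geq2N+1$, so that $a\geq N+1$. Consider $h(\zeta)=\partial_\lambda^aW(\sigma,\zeta)f$ on $[\sigma,2\sigma]$. Taylor's formula, together with the equivalence of norms on polynomials of degree at most $N$, gives the Landau--Kolmogorov inequality
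\[
\|h^{(b)}(\sigma)\|_{(\sigma)}\lesssim\sigma^{-b}\sup_{[\sigma,2\sigma]}\|h\|_{(\sigma)}+\sigma^{N+1-b}\sup_{[\sigma,2\sigma]}\|h^{(N+1)}\|_{(\sigma)} .
\]
We estimate the first supremum by \eqref{fine} and the second by \eqref{crude}. The result is at most $C\sigma^{N/2-k-1}[f]_\sigma+C\sigma^{N-k}\|f\|_{H^{-1}}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{low}]
Since $(1+\beta\lambda)B=\beta(A+\lambda B)+(B-\beta A)$, the solution of \eqref{res} is
\[
\tilde u(\lambda)=\frac{\beta u_0}{1+\beta\lambda}+P(\lambda)^{-1}f(\lambda),\qquad f(\lambda)=p+\lambda\tau u_1+\frac{\lambda(\alpha+\lambda\tau)u_0-\dv F}{1+\beta\lambda}.
\]
Let $\mu(\sigma)$ be the supremum over $(0,\sigma]$ of
\[
\mu_0(\sigma)=[p]_\sigma+[\dv F]_\sigma+\sigma\big([\tau u_1]_\sigma+[\alpha u_0]_\sigma+[\tau u_0]_\sigma\big)+\sigma\|U_0\|_X .
\]
Then $\sigma^i[f^{(i)}(\sigma)]_\sigma+\sigma\|f^{(i)}(\sigma)\|_{H^{-1}}\lesssim\mu(\sigma)$ for each $i\geq0$.

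Let $k\geq3N+1$ and expand $(P^{-1}f)^{(k)}$ by Leibniz's rule into the terms $(P^{-1})^{(k-i)}f^{(i)}$. We use \eqref{Pfine} when $i\leq N$ and \eqref{Pcrude} when $i\geq N+1$. The $k$th derivative of $\beta u_0/(1+\beta\lambda)$ is bounded in $H^1$ by $C\|U_0\|_X\leq C\sigma^{-1}\mu(\sigma)$. Altogether,
\[
\|\tilde u^{(k)}(\sigma)\|_{(\sigma)}\lesssim\sigma^{N/2-k-1}\mu(\sigma),\qquad k\geq3N+1 .
\]
Take $k=3N+3$. By \eqref{res}, $\tilde U^{(k)}=(\tilde u^{(k)},(\lambda\tilde u)^{(k)},(\lambda^2\tilde u)^{(k)})$. As $\|\cdot\|_{H^1}\leq\sigma^{-1}\|\cdot\|_{(\sigma)}$, we get $\en{\tilde U^{(k)}(\sigma)}_\sigma\lesssim\sigma^{N/2-k-1}\mu(\sigma)$. This is the first inequality of \eqref{lowest}, because $\tilde U^{(k)}=(-1)^kk!\,R^{k+1}U_0$.

It remains to bound $\mu$. Writing $\phi=\phi(0)+(\phi-\phi(0))$ for $\phi\in\mathcal T_\sigma$, we find
\[
[p]_\sigma\leq|M|+\int\min\{2,(\sigma|x|)^\theta\}|p|\,dx,\qquad[\dv F]_\sigma\leq\sigma^\theta\sum_Q\|F\|_{L^2(Q)} .
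\]
The exponent conjugate to $q$ is $q'=\max\{2,N\}$, and $\|\phi\|_{L^{q'}}\leq\sigma^{-N/q'}\leq\sigma^{-1}$. Hence $\sigma[g]_\sigma\leq\|g\|_{L^q}$. Also $\sigma[g]_\sigma\leq\sigma\|g\|_{L^1}$, so by density $\sigma[g]_\sigma\to0$ as $\sigma\to0$ for $g\in L^q\cap L^2$. These inequalities and dominated convergence give all the stated properties of $\mu$.
\end{proof}

\section{Decay estimates}\label{sec4}

We now combine the two previous sections. Recall that $U=(u,u_t,u_{tt})$ is the solution of \eqref{eq}, that \eqref{diss} is in force, and that $d_N$, $I_0$ and $M$ are defined in \eqref{dN} and \eqref{I0}.

\begin{theorem}[$L^1$ data]\label{main}
Let $N\geq1$, assume \eqref{H}, and let $I_0<\infty$. Then, for all $t\geq0$,
\begin{align}
\|\nabla u(t)\|+\|u_t(t)\|_{H^1}+\|u_{tt}(t)\|&\leq C(1+t)^{-N/4}I_0,\label{m1}\\
\|u(t)\|&\leq Cd_N(t)I_0.\label{m2}
\end{align}
If $U_0\in\Dom G^j$, then
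\begin{equation}\label{m3}
\en{\partial_t^jU(t)}\leq C(1+t)^{-N/4-j/2}\big(I_0+\en{G^jU_0}\big).
\end{equation}
If the coefficients do not depend on $x_1,\dots,x_d$, and $\partial^j$ is a derivative of order $j$ in these variables with $\partial^jU_0\in X$, then
\begin{equation}\label{m4}
\en{\partial^jU(t)}\leq C(1+t)^{-N/4-j/2}I_0+Ce^{-ct}\en{\partial^jU_0}.
\end{equation}
\end{theorem}

These rates cannot be improved in any medium.

\begin{theorem}[Optimality]\label{opt}
Assume \eqref{H}. There are $c,C>0$ such that, for all data with $I_0<\infty$,
\begin{gather}
c|M|\leq\liminf_{t\to\infty}t^{N/4}\en{U(t)},\qquad\limsup_{t\to\infty}t^{N/4}\en{U(t)}\leq C|M|,\label{o1}\\
c|M|\leq\liminf_{T\to\infty}\frac1{d_N(T)}\Big(\frac1T\int_T^{2T}\|u(t)\|^2dt\Big)^{1/2},\qquad\limsup_{t\to\infty}\frac{\|u(t)\|}{d_N(t)}\leq C|M|.\label{o2}
\end{gather}
\end{theorem}

\begin{remark}
For \eqref{hom} one can take $d=N$ in \eqref{m4}. Since $\en{U}$ controls $\|\nabla u\|$, this gives the rate $(1+t)^{1/2-N/4-j/2}$ for the derivatives of $u$ of any order $j\geq1$. So Theorem \ref{main} contains the rates of \cite{PS} for $L^1$ data, as well as their improvement \eqref{dN} from \cite{CI}. For general measurable coefficients, second spatial derivatives need not exist, and \eqref{m3} is the substitute.
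\end{remark}

\begin{remark}
By linearity and Theorem \ref{opt}, two solutions of equal mass differ by $o(t^{-N/4})$ in the energy norm and by $o(d_N(t))$ in $L^2$. Thus each medium has a single asymptotic profile, which the data only multiply by $M$. The lower bound in \eqref{o2} is a time average. We do not claim that it holds at each large time, as it does for constant coefficients \cite{CI}.
\end{remark}

The upper bounds come from the following lemma, which uses a resolvent version of Calder\'on's reproducing formula.

\begin{lemma}\label{transfer}
Assume \eqref{H}. Let $Y\in X$, $r>0$, $k\in\mathbb N$, and let $\omega$ be nondecreasing, with $\en{J_\sigma^kY}_\sigma\leq\sigma^r\omega(\sigma)$ for $0<\sigma\leq1$. Then $g(t)=(1+t)^{r/2}\en{S(t)Y}$ satisfies
\[
\sup_{t\geq0}g(t)\lesssim\omega(1)+\en{Y},\qquad\limsup_{t\to\infty}g(t)\lesssim\omega(0+).
\]
If $r>1$, the same is true for $g(t)=(1+t)^{(r-1)/2}\|\pi_1S(t)Y\|$.
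\end{lemma}

\begin{proof}
Fix an integer $n>k+r$. Let $\Theta(x)=c_n\int_0^x\eta^{n-1}(1-\eta)^{2n}d\eta$, with $c_n$ chosen so that $\Theta(1)=1$. Then $\Theta$ is divisible by $x^n$, and $1-\Theta(x)=(1-x)^{2n+1}\Theta_1(x)$ for a polynomial $\Theta_1$. Since $\sigma\partial_\sigma J_\sigma=J_\sigma(1-J_\sigma)$, we have
\[
Y=\Theta(J_\varepsilon)Y+c_n\int_\varepsilon^1(1-J_\sigma)^{2n+1}J_\sigma^nY\,\frac{d\sigma}\sigma+(1-J_1)^{2n+1}\Theta_1(J_1)Y .
\]
Here $\en{\Theta(J_\varepsilon)Y}_\varepsilon\lesssim\varepsilon^r\omega(1)$. So this term tends to zero with $\varepsilon$ for $\en{\cdot}$, and also in $X$ if $r>1$. Applying $S(t)$ and using Proposition \ref{L2}, we obtain
\[
\en{S(t)Y}\lesssim\int_0^1\frac{\sigma^{r-1}\omega(\sigma)}{(1+\sigma^2t)^n}\,d\sigma+\frac{\en{Y}}{(1+t)^n}.
\]
If $r>1$, we get the same bound for $\|\pi_1S(t)Y\|$ with $\sigma^{r-2}$ in place of $\sigma^{r-1}$. This settles $t\leq1$. For $t\geq1$, substitute $\sigma=\eta t^{-1/2}$ and use dominated convergence.
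\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{low} and Lemma \ref{transfer}, with $r=N/2$ and $\omega=C\mu$, give \eqref{m1} and the upper bound in \eqref{o1}. For $N\geq3$ they also give \eqref{m2} and the upper bound in \eqref{o2}.

For $N\leq2$ we use a variant of Morawetz's device of integrating the solution in time \cite{Mo}. Fix $t$, and let $\sigma=1/(1+t)$ and $Y=R(\sigma)U_0$. Then $u(t)=\sigma\pi_1S(t)Y-\pi_2S(t)Y$. By \eqref{bdd}, \eqref{res} and \eqref{crude},
\[
\|u(t)\|\lesssim\en{Y}_\sigma\lesssim\|\tilde u(\sigma)\|_{(\sigma)}+\|U_0\|_X\lesssim\|p\|_{(\sigma)}^*+\|U_0\|_X .
\]
For any $\varepsilon\in(0,1]$, with $\hat p(\xi)=\int e^{-ix\cdot\xi}p\,dx$,
\[
\|p\|_{(\sigma)}^*=(2\pi)^{-N/2}\Big(\int\frac{|\hat p(\xi)|^2}{\sigma^2+|\xi|^2}\,d\xi\Big)^{1/2}\lesssim d_N(t)\sup_{|\xi|\leq\varepsilon}|\hat p(\xi)|+\varepsilon^{-1}\|p\| .
\]
The choice $\varepsilon=1$ gives \eqref{m2}. Letting $t\to\infty$ and then $\varepsilon\to0$ gives the upper bound in \eqref{o2}.

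Next, $G^jJ_\sigma^j=\sigma^j(J_\sigma-1)^j$ and $K^j=(-G)^jJ_1^j$. Hence
\begin{equation}\label{Gj}
\en{J_\sigma^{k_0+j}Y}_\sigma\lesssim\sigma^{N/2+j}\mu(\sigma)
\end{equation}
for $Y=K^jU_0$, and also for $Y=G^jU_0$ if $U_0\in\Dom G^j$. Lemma \ref{transfer} then gives \eqref{m3} and
\begin{equation}\label{Kj}
\en{K^jU(t)}\lesssim(1+t)^{-N/4-j/2}I_0 .
\end{equation}

To prove \eqref{m4}, let $\xi'=(\xi_1,\dots,\xi_d)$, and let $\Lambda$ and $\Pi$ be the Fourier multipliers with symbols $\min\{1,|\xi'|\}$ and $\mathbf 1_{\{|\xi'|\geq1\}}$. They commute with the coefficients, hence with $G$ and $S(t)$. Moreover $\|\Lambda g\|\leq\min\{\|g\|,\|\nabla g\|\}$. For $Z=(\phi,v,w)\in\Dom G$ we therefore have
\[
\|\Lambda v\|_{H^1}+\|\Lambda w\|+\|\dv(A\nabla\phi+B\nabla v)\|\lesssim\en{GZ}.
\]
Testing the divergence with $\Lambda^2\phi$ gives $\|\nabla\Lambda\phi\|^2\lesssim\en{GZ}\,\|\nabla\Lambda\phi\|$. Thus $\en{\Lambda Z}\lesssim\en{GZ}$. Any $Z\in X$ can be written as $KZ+J_1Z$, and $GJ_1Z=-KZ$. So $\en{\Lambda Z}\lesssim\en{KZ}$ and, by iteration,
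\begin{equation}\label{LK}
\en{\Lambda^jZ}\lesssim\en{K^jZ},\qquad Z\in X.
\end{equation}
Since $\Pi=\Lambda^2\Pi$, \eqref{LK} and \eqref{K2} give $\en{S(t)\Pi Z}\lesssim(1+t)^{-1}\en{\Pi Z}$. By the semigroup property, this improves to $\en{S(t)\Pi Z}\lesssim e^{-ct}\en{\Pi Z}$. Finally,
\[
\en{\partial^jU(t)}\leq\en{\Lambda^jU(t)}+\en{S(t)\Pi\partial^jU_0},
\]
and \eqref{m4} follows from \eqref{LK} and \eqref{Kj}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{opt}]
The upper bounds were obtained in the previous proof. Let $M\neq0$. Fix a real $\psi\in C_c^\infty(0,1)$ with $\int\psi=0$ and $\int s\psi(s)\,ds=1$. For $\chi\in C_c^\infty(0,1)$, put
\[
\Psi_\sigma[\chi]=\int_0^\infty\sigma\chi(\sigma s)S(s)\,ds,\qquad\Psi_\sigma=\Psi_\sigma[\psi].
\]
These operators are bounded for $\en{\cdot}$, uniformly in $\sigma$, and $G\Psi_\sigma[\chi]=-\sigma\Psi_\sigma[\chi']$. Therefore $\Psi_\sigma[\chi]=\Psi_\sigma[\chi+\chi']J_\sigma$. Iterating this $k_0$ times and using Proposition \ref{low}, we get
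\begin{equation}\label{Psi}
\en{\Psi_\sigma U_0}+\sigma^{-1}\en{G\Psi_\sigma U_0}\lesssim\sigma^{N/2}\mu(\sigma).
\end{equation}

\emph{Step 1: a reference solution.} Let $U_*=(0,0,p_*/\tau)$, where $p_*$ is smooth, is supported in the unit ball and has integral $1$. Let $u_*$ be the corresponding solution. Choose $c_*$ such that $2|y|\,|A\nabla z+D\nabla v|\leq c_*e$ pointwise. Let $\varphi(x,t)=\varphi_0(|x|-c_*t)$, where $\varphi_0$ is smooth, nondecreasing, zero on $(-\infty,1]$, positive on $(1,\infty)$ and constant on $[2,\infty)$. For data in $\Dom G$, the computation behind \eqref{energy} gives
\[
\frac d{dt}\int\varphi e\,dx\leq\int\big(\varphi_te+2|\nabla\varphi|\,|y|\,|A\nabla z+D\nabla v|\big)dx\leq0 .
\]
By density, $\int\varphi e\,dx$ is nonincreasing for all data in $X$. For $U_*$ it vanishes at $t=0$, so $y=0$ for $|x|>1+c_*t$. Integrating $z_t=y$ and $\kappa u_t+u=z$ from zero data, we see that $u_*$ vanishes there too. We can now test the equation with a function equal to $1$ on a large ball, and we obtain
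\[
\int(\alpha u_*+\tau\partial_tu_*)(x,t)\,dx=t .
\]
Hence $Y_*=\Psi_\sigma U_*$ is supported in a ball of radius $C/\sigma$, and $\int(\alpha\pi_1Y_*+\tau\pi_2Y_*)\,dx=1/\sigma$. By the Cauchy--Schwarz and Poincar\'e inequalities, $\sigma^{-1}\lesssim\sigma^{-N/2-1}\en{Y_*}$. That is,
\[
\en{\Psi_\sigma U_*}\geq c\sigma^{N/2}.
\]

\emph{Step 2: the energy norm.} Let $Y=\Psi_\sigma U_0$. The data $U_0-MU_*$ have zero mass, so \eqref{Psi} gives $\en{Y-MY_*}=o(\sigma^{N/2})$. Consequently there is $\sigma_0>0$, depending on the data, such that
\[
\en{Y}\geq c|M|\sigma^{N/2},\qquad\en{GY}\leq C|M|\sigma^{N/2+1},\qquad0<\sigma\leq\sigma_0 .
\]
From the definitions, $\en{Z}^2\lesssim E(Z)+\en{GZ}^2$ and $\mathcal D(Z)\lesssim\en{GZ}^2$ for $Z\in\Dom G$. By \eqref{energy} and \eqref{bdd},
\[
E(S(t)Y)\geq E(Y)-Ct\en{GY}^2\geq|M|^2\sigma^N\big(c-C(1+t)\sigma^2\big).
\]
After decreasing $\sigma_0$, we find $\delta>0$, independent of the data, such that
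\begin{equation}\label{lower}
\en{\Psi_\sigma U(t)}=\en{S(t)Y}\geq c|M|\sigma^{N/2}\qquad\text{if }\sigma\leq\sigma_0\text{ and }\sigma^2t\leq\delta .
\end{equation}
Since $\en{\Psi_\sigma U(t)}\lesssim\en{U(t)}$, the choice $\sigma=(\delta/t)^{1/2}$ proves \eqref{o1}.

\emph{Step 3: the $L^2$ norm.} The function $\phi(t)=\pi_1S(t)Y$ is a solution that is smooth in time, and
\[
\partial_t^i\phi=(-\sigma)^ih_{i,\sigma},\qquad h_{i,\sigma}(t)=\int_0^\infty\sigma\psi^{(i)}(\sigma s)u(t+s)\,ds .
\]
Testing its equation with $\phi$ gives $\|\nabla\phi\|^2\lesssim(\|\phi_{tt}\|+\|\phi_{ttt}\|)\|\phi\|+\|\nabla\phi_t\|^2$. Hence
\[
\en{S(t)Y}^2\lesssim\sigma^2\sum_{i=0}^3\|h_{i,\sigma}(t)\|^2+\en{GY}^2 .
\]
Decreasing $\sigma_0$ once more, we deduce from \eqref{lower} that
\begin{equation}\label{hi}
|M|^2\sigma^{N-2}\lesssim\sum_{i=0}^3\|h_{i,\sigma}(t)\|^2\qquad\text{if }\sigma\leq\sigma_0\text{ and }\sigma^2t\leq\delta .
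\end{equation}
For large $T$ we integrate \eqref{hi} with respect to $dt\,d\sigma/\sigma$ over
\[
T\leq t\leq 3T/2,\qquad 2/T\leq\sigma\leq(\delta/(2T))^{1/2}.
\]
In each of the cases $N=1$, $N=2$ and $N\geq3$, the left-hand side gives at least $c|M|^2Td_N(T)^2$. On the right-hand side only the values of $u$ on $[T,2T]$ appear, so we may replace $u$ by $u\mathbf 1_{[T,2T]}$. Each $\psi^{(i)}$ has integral zero, and thus $\int_0^\infty|\widehat{\psi^{(i)}}(\nu/\sigma)|^2\,d\sigma/\sigma$ is bounded uniformly in $\nu\in\R$. By Plancherel's theorem in time, the right-hand side gives at most $C\int_T^{2T}\|u(t)\|^2dt$. This proves \eqref{o2}.
\end{proof}

For data of zero mass the decay is faster. The exponent $\theta$ is that of \eqref{dgn}.

\begin{theorem}[Weighted $L^1$ data]\label{weighted}
Assume \eqref{H}, and let $I_1<\infty$ and $M=0$. Then, for all $N\geq1$ and $t\geq0$,
\[
\en{U(t)}\leq C(1+t)^{-N/4-\theta/2}I_1,\qquad\|u(t)\|\leq C(1+t)^{1/2-N/4-\theta/2}I_1 .
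\]
Likewise, \eqref{m3} and \eqref{m4} hold with $I_1$ in place of $I_0$ and with the exponent $-N/4-j/2-\theta/2$.
\end{theorem}

\begin{proof}
By Proposition \ref{low}, $\mu(\sigma)\lesssim\sigma^\theta I_1$. Apply Lemma \ref{transfer} with $r=N/2+\theta$. We have $r>1$ in every dimension, because $\theta=1$ when $N=1$. For the derivatives, insert the same bound for $\mu$ in \eqref{Gj} and conclude as before.
\end{proof}

If $A$ and $B$ are constant, then $\theta=1$, and $\|u(t)\|$ decays like $t^{-N/4}$ for all admissible measurable $\tau$ and $\alpha$. This is the rate found in \cite{PS} for \eqref{hom} when both $u_1$ and $u_2$ have integral zero.

Our last result shows that, for the acoustic model, the control hypothesis cannot be weakened.

\begin{theorem}[Localized damping]\label{gcc}
Let $\tau,\beta>0$ be constants, and let $\alpha$ be bounded and uniformly continuous, with $m=\alpha-\tau/\beta\geq0$. For the equation
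\[
\tau u_{ttt}+\alpha(x)u_{tt}-\Delta u-\beta\Delta u_t=0
\]
(so that $\kappa=\beta$, $D=0$ and $F=0$) the following statements are equivalent.
\begin{enumerate}
\item[(i)] There are $\ell,c>0$ such that $\int_0^\ell m(x+s\vartheta)\,ds\geq c$ for all $x\in\R^N$ and all unit vectors $\vartheta$.
\item[(ii)] Condition \eqref{H} holds.
\item[(iii)] Estimate \eqref{m1} holds for all data with $I_0<\infty$.
\item[(iv)] There is a function $h$, with $h(t)\to0$ as $t\to\infty$, such that $\en{U(t)}\leq h(t)I_0$ for all such data.
\end{enumerate}
\end{theorem}

\begin{proof}
Burq and Joly \cite[Theorem 1.1]{BJ} proved that $\phi_{tt}+\gamma(x)\phi_t-\Delta\phi+\phi=0$ is exponentially stable in $H^1\times L^2$ whenever $\gamma\geq0$ is bounded, uniformly continuous and satisfies the geometric control condition (i). After a dilation in $x$, this is case (b) of Lemma \ref{suff}. So (i) implies (ii). Theorem \ref{main} shows that (ii) implies (iii), which clearly implies (iv).

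Suppose that (i) fails. We disprove (iv) by the classical construction of waves concentrated near a ray. Let $\rho=\tau/\beta$ and $c_0=\rho^{-1/2}$, and fix $T,\varepsilon>0$. By uniform continuity, there are a unit vector $\vartheta$ and a ball $\Omega$ of radius at most $1$ such that
\[
\int_{-T}^Tm(x+c_0t\vartheta)\,dt\leq\varepsilon\qquad\text{for all }x\in\Omega .
\]
Take $\chi\in C_c^\infty(\Omega)$ with $\|\chi\|=1$, and set $\chi_k=e^{ik\vartheta\cdot x}\chi$. Let $z$ solve $\rho z_{tt}=\Delta z$ with $z(0)=0$ and $z_t(0)=\chi_k$. Then $\hat z_t=\cos(c_0t|\xi|)\hat\chi(\xi-k\vartheta)$. For fixed $\eta$, $|k\vartheta+\eta|-\vartheta\cdot(k\vartheta+\eta)\to0$ as $k\to\infty$. By dominated convergence,
\[
\sup_{0\leq t\leq T}\Big\|z_t(t)-\tfrac12\big(\chi_k(\cdot+c_0t\vartheta)+\chi_k(\cdot-c_0t\vartheta)\big)\Big\|\to0 .
\]
Thus $\int_0^T\|m^{1/2}z_t\|^2dt\leq2\varepsilon$ for large $k$.

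Define $\phi$ by $\beta\phi_t+\phi=z$, $\phi(0)=0$, and let $Z=(\phi,\phi_t,\phi_{tt})$. Then $U_0=Z(0)=(0,0,\chi_k/\beta)$ has $I_0\leq C$, and
\[
\tau\phi_{ttt}+\alpha\phi_{tt}-\Delta\phi-\beta\Delta\phi_t=m\phi_{tt}.
\]
Since $\beta\phi_{tt}=z_t-\beta^{-1}\int_0^te^{-(t-s)/\beta}z_t(s)\,ds$, Young's inequality gives $\int_0^T\|m\phi_{tt}\|^2dt\lesssim\varepsilon$. By Duhamel's formula and \eqref{bdd}, $\en{Z(T)-S(T)U_0}\lesssim(T\varepsilon)^{1/2}$. On the other hand,
\[
C\en{Z(T)}^2\geq\rho\|z_t(T)\|^2+\|\nabla z(T)\|^2=\rho .
\]
None of the constants depends on $T$, $\varepsilon$ or $k$. Letting $\varepsilon\to0$, we see that the inequality in (iv) forces $h(T)\geq c>0$ for every $T$. So (iv) fails.
\end{proof}

\end{document}
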